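\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Prune}{Prune}
\DeclareMathOperator{\Fw}{Fw}
\DeclareMathOperator{\Bw}{Bw}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}

\title{Linear Programming over Ramsey Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orbit-finite set, linear programming, Farkas lemma, Ramsey theory, canonical function, $\omega$-categoricity, Petri net}

\begin{document}

\begin{abstract}
We show that orbit-finite linear programs over the order of the rationals can be solved algorithmically. Feasibility is decidable, and a finite optimum is rational and computable. The running time is exponential, and it is polynomial when the tuples indexing rows and columns have bounded length. Such a result was previously known over the pure set. We use Ramsey theory to make the ratios between the values of a separating functional canonical, and obtain a Farkas lemma with finite certificates. The lemma holds over every $\omega$-categorical Ramsey structure. It implies that a cone generated by finitely many orbits of rational vectors meets every finite-dimensional coordinate subspace in a semilinear set. As an application, continuous reachability is decidable for Petri nets whose tokens carry tuples from any effective Ramsey structure.
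\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orbit-finite linear programs}
Let $\Delta$ be a countable structure, whose elements are called \emph{atoms}. A linear program is \emph{orbit-finite} over $\Delta$ if its unknowns and inequalities are indexed by tuples of atoms, the program is invariant under $\Aut(\Delta)$, and the indices fall into finitely many orbits. Over $(\Q;<)$, for instance, one may take a non-negative unknown $x_{ab}$ for all $a<b$ and require that inflow and outflow agree at every atom.

Such a program is infinite, but it has a finite description, so one can ask for an algorithm that solves it. Two kinds of solutions are usually considered. A \emph{finitary} solution has finitely many non-zero entries. A \emph{definable}, or finitely supported, solution is invariant under the automorphisms that fix some finite set of atoms. In neither case is the number of atoms involved bounded in advance.

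\subsection{Equality atoms and ordered atoms}
Ghosh, Hofman and Lasota~\cite{GHL} solved the problem when $\Delta$ is a pure set. Their algorithm takes exponential time, and polynomial time for index tuples of bounded length. They also showed that the existence of integer solutions is undecidable. The algorithm rests on averaging a solution over the permutations of the atoms it uses. This step has no counterpart over $(\Q;<)$, where finite substructures are rigid.

To our knowledge, decidability over $(\Q;<)$ has remained open. The closest result is due to Hofman and Lasota~\cite{HL}, who decide non-negative rational solvability of linear equations in which each equation is indexed by a single atom. Much more is known about equations without sign conditions~\cite{GHLeq,GL,Evans} and about invariant subspaces~\cite{BKM,YBK}. These results do not apply to cones.

We solve the problem over $(\Q;<)$, for tuples of any length and for both kinds of solutions, within the complexity classes obtained for the pure set. For finitary solutions of programs in which every unknown occurs in finitely many inequalities, we solve it over every effective Ramsey structure. This covers the random graph, the Henson graphs, the random partial order and the atomless Boolean algebra.

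\subsection{Ramsey theory}
Our method comes from the work of Bodirsky and Pinsker on the random graph~\cite{BP}. They view a function as a coloring of tuples, fix finitely many constants where necessary, and use a Ramsey theorem to find arbitrarily large regions on which the color of a tuple depends only on its type. Moving these regions by automorphisms and taking a limit gives a \emph{canonical} function, which is described by a finite table. The method was turned into a decision procedure in~\cite{BPT}, and a related argument solves orbit-finite equations over finite fields~\cite{KKOT}.

We would like to apply it to the functionals that witness infeasibility in the Farkas lemma. Their values are unbounded, however, and a canonical witness need not exist. We therefore color \emph{pairs} of columns by the \emph{ratio} of the values that a witness takes on them. In the canonical limit, the infinite ratios arrange the columns in an invariant order, and the finite ratios give one functional for each column. A second application of Ramsey theory, with the atoms of that column as constants, makes the functional canonical.

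The second application concerns equations only. Its idea is that of Evans' decision procedure for permutation modules over Ramsey structures~\cite{Evans}, and we claim no novelty for it.

\subsection{Convex geometry: Invariant cones}
A finitely generated cone is cut out by finitely many linear inequalities. A cone generated by finitely many \emph{orbits} of vectors need not even have closed finite-dimensional sections. We show that over a Ramsey structure its sections with finite-dimensional coordinate subspaces are nevertheless Boolean combinations of rational half-spaces. Separation by an ordered family of functionals is a classical device~\cite{HW}. What we add is that the order and the functionals can be chosen canonical, so that they form a finite object.

\subsection{Verification: Petri nets with data}
Orbit-finite systems arise as state equations of Petri nets whose tokens carry atoms. Reachability in such nets is undecidable already when each token carries one ordered atom~\cite{LNORW}. Its standard relaxation is \emph{continuous} reachability, where transitions may fire in fractional amounts. The relaxation is known to be decidable when each token carries one atom from a pure set~\cite{GSAH}. We decide it for tuples of any length over any effective Ramsey structure.

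\subsection{Organization of the paper}
Section~\ref{sect:results} states the results, and Section~\ref{sect:ramsey} provides the Ramsey theory. In Section~\ref{sect:farkas} we prove the Farkas lemma and the theorem on cones. Section~\ref{sect:programs} translates programs into cones, and Section~\ref{sect:algorithm} gives the faster algorithm for $(\Q;<)$. Petri nets are treated in Section~\ref{sect:petri}, which is independent of the two preceding sections. Section~\ref{sect:limits} shows that the theorem for $(\Q;<)$ does not extend to all Ramsey structures.

\section{Results}\label{sect:results}

\subsection{Ramsey structures and orbit-finite sets}
Throughout, $\Delta$ is a countable $\omega$-categorical structure and $G:=\Aut(\Delta)$. Thus $G$ has finitely many orbits of $n$-tuples for every $n$. We write $G_s$ and $G_S$ for the pointwise stabilizers of a tuple $s$ and a finite set $S$.

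\begin{defn}
We call $\Delta$ a \emph{Ramsey structure} if $G$ preserves a linear order on the atoms and the following holds. For every orbit $O$ of tuples, every coloring of $O$ with finitely many colors, and every finite set $S$ of atoms, there is $\alpha\in G$ such that all tuples of $O$ with entries in $\alpha(S)$ have the same color.

We call $\Delta$ \emph{effective} if one can compute from $n$ a list of names for the orbits of $n$-tuples, together with the maps between orbits induced by permuting, repeating and deleting coordinates.
\end{defn}

By Ramsey's theorem, $(\Q;<)$ is an effective Ramsey structure. So are the random graph, the random uniform hypergraphs and the Henson graphs, each with a generic linear order~\cite{NR}. The random partial order, the atomless Boolean algebra and the countably infinite vector spaces over finite fields also become effective Ramsey structures when suitably ordered; see~\cite{KPT}. Adding an order changes neither the cones nor the finitary solutions considered below.

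\begin{defn}
An \emph{orbit-finite set} is a disjoint union of finitely many orbits of tuples, where the empty tuple is allowed. Its \emph{dimension} is the greatest length of its tuples. A function on an orbit-finite set is \emph{canonical} if it is constant on each orbit.
\end{defn}

Over $(\Q;<)$, every orbit-finite set in the usual, more abstract sense is isomorphic to one of this form~\cite{BKL}. Products of orbit-finite sets are orbit-finite. A canonical function with rational values is given to an algorithm as a table with one entry for each orbit. In all our results the input may name finitely many atoms as constants, in which case $G$ stands for their stabilizer.

\subsection{The result on cones}
For an orbit-finite set $X$, let $\R[X]$ be the real vector space with basis $(e_x)_{x\in X}$. For finite $F\subseteq X$, we regard $\R^F$ as a subspace. A \emph{family} in $\R[X]$ consists of rational vectors $v_i\in\R[X]$, indexed by an orbit-finite set $I$, such that $(i,x)\mapsto v_i(x)$ is canonical. We write $\cone(v)$ for the set of finite non-negative linear combinations of the $v_i$. A subset of $\R^F$ is \emph{semilinear} if it is a finite Boolean combination of rational half-spaces.

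\begin{thm}\label{thm:cones}
Let $\Delta$ be a Ramsey structure, let $(v_i)_{i\in I}$ be a family in $\R[X]$, and let $F\subseteq X$ be finite. Then $\cone(v)\cap\R^F$ is semilinear. If $\Delta$ is effective, then a description of this set can be computed from the family and $F$.
\end{thm}

\subsection{The results on linear programs}

\begin{defn}
A \emph{program} consists of orbit-finite sets $B$ of \emph{rows} and $C$ of \emph{columns}, and canonical functions $A\colon B\times C\to\Q$, $b\colon B\to\Q$ and $o\colon C\to\Q$. A function $x\colon C\to\R$ is
\begin{itemize}
\item \emph{admissible} if each of the sums $(Ax)(r):=\sum_c A(r,c)x(c)$ and $o\cdot x:=\sum_c o(c)x(c)$ has only finitely many non-zero terms;
\item a \emph{solution} if it is admissible and $(Ax)(r)\geq b(r)$ for all $r\in B$;
\item \emph{finitary} if it is non-zero at only finitely many columns;
\item \emph{definable} if it is $G_S$-invariant for some finite set $S$.
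\end{itemize}
The program is \emph{column-finite} if every column of $A$ has finitely many non-zero entries.
\end{defn}

The values $o\cdot x$ of the finitary solutions form an interval, and so do the values of the definable solutions. To \emph{compute} such an interval means to decide whether it is empty and, if it is not, to determine its endpoints and whether they belong to it. Our main result is the following.

\begin{thm}\label{thm:main}
For every program over $(\Q;<)$, the interval of values of finitary solutions and the interval of values of definable solutions are each empty or have endpoints in $\Q\cup\{\pm\infty\}$. Both can be computed in time $n^{O(k^2)}$, where $n$ is the length of the input and $k\geq1$ bounds the dimensions of $B$ and $C$.
\end{thm}

\begin{thm}\label{thm:columnfinite}
For every column-finite program over an effective Ramsey structure, the interval of values of finitary solutions is empty or has endpoints in $\Q\cup\{\pm\infty\}$, and it can be computed.
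\end{thm}

Column-finiteness cannot be dropped from Theorem~\ref{thm:columnfinite}; see Proposition~\ref{prop:undecidable}.

\subsection{The result on Petri nets}
A \emph{net} over $\Delta$ has orbit-finite sets $X$ of \emph{places} and $I$ of \emph{transitions}, and two families $(p_i)_{i\in I}$ and $(q_i)_{i\in I}$ of non-negative integer vectors in $\R[X]$. A \emph{marking} is a non-negative vector in $\R[X]$. A \emph{continuous step} leads from $m$ to $m+\lambda(q_i-p_i)$, where $\lambda>0$ and $\lambda p_i\leq m$.

\begin{thm}\label{thm:petri}
Let $\Delta$ be an effective Ramsey structure. Given a net over $\Delta$ and rational markings $m,m'$, one can decide whether a finite sequence of continuous steps leads from $m$ to $m'$.
\end{thm}

\section{Ramsey theory for functions into compact spaces}\label{sect:ramsey}

From now on, $\Delta$ is a Ramsey structure. The following theorem allows us to use every statement about $G$ also for the groups $G_s$.

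\begin{thm}[from~\cite{BPT}]\label{thm:constants}
Every expansion of a Ramsey structure by finitely many constants is a Ramsey structure.
\end{thm}

The next lemma is the canonization argument of~\cite{BP}, with a compact space in place of a finite set of colors. It also follows from the fixed point theorem of~\cite{KPT}.

\begin{lem}[The canonization lemma]\label{lem:canon}
Let $Y$ be orbit-finite and let $K$ be a compact metric space. Every non-empty $G$-invariant set $\cZ\subseteq K^Y$ which is closed under pointwise limits contains a canonical function.
\end{lem}
\begin{proof}
Fix $f\in\cZ$, a finite set $Y_0\subseteq Y$, and $\varepsilon>0$. Partition $K$ into finitely many pieces of diameter at most $\varepsilon$. Let $y_1,\dots,y_r$ represent the orbits of $Y$, and let $s$ be their concatenation. Color the tuple $\beta s$, for $\beta\in G$, by the list of the pieces containing $f(\beta y_1),\dots,f(\beta y_r)$.

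For each $y\in Y_0$, choose $\beta_y\in G$ which sends the representative of its orbit to $y$. Let $S$ consist of the entries of the tuples $\beta_ys$. The Ramsey property gives $\alpha\in G$ such that all tuples $\alpha\beta_ys$ have the same color. Hence the function $y\mapsto f(\alpha y)$, which belongs to $\cZ$, varies by at most $\varepsilon$ on the intersection of $Y_0$ with any orbit.

The members of $\cZ$ with this last property form a closed set. As $Y_0$ and $\varepsilon$ vary, these sets have the finite intersection property. By compactness they have a common member, and it is canonical.
\end{proof}

We record how computations are carried out when $\Delta$ is effective. An invariant relation between orbit-finite sets is a finite union of orbits. First-order statements about such relations can be evaluated by running through orbits of longer tuples. In particular, we can list the invariant subsets of an orbit-finite set and the invariant linear orders on them. The $G_i$-orbits of $X$ correspond to the $G$-orbits of pairs $(i,x)$, so they can be listed too.

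Every orbit-finite set has an invariant linear order: order the orbits arbitrarily, and each orbit lexicographically. It follows that every finite orbit of a group $G_s$ is a singleton. We can therefore decide whether a $G_s$-invariant set is finite, and sum a $G_s$-invariant function over it if it is. In particular, the sum of the entries of $v_j$ over a $G_i$-orbit of $X$ can be computed from the orbit of $(i,j)$.

\section{Finding structure in linear functionals}\label{sect:farkas}

We identify a function $\varphi\colon X\to\R$ with the linear functional $v\mapsto\sum_x\varphi(x)v(x)$ on $\R[X]$. The first lemma says that a functional which is canonical on a family can be made canonical everywhere.

\begin{lem}[The extension lemma; compare~\cite{Evans}]\label{lem:extension}
Let $(v_j)_{j\in J}$ be a family in $\R[X]$, and let $\psi$ be a functional such that $j\mapsto\psi(v_j)$ is canonical. Then there is a canonical $\varphi\colon X\to\R$ with $\varphi(v_j)=\psi(v_j)$ for all $j\in J$.
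\end{lem}
\begin{proof}
After clearing denominators, we may assume that all $v_j$ have integer entries. The conditions on $\varphi$ form a finite system of linear equations with an integer matrix. It has one unknown for each orbit of $X$ and one equation for each orbit of $J$.

Suppose that the system has no solution. Then some integer combination $w$ of the $v_j$ has sum zero on every orbit of $X$, while $\psi(w)\neq0$. Choose $t\in\R$ with $t\psi(w)\notin\Z$. Consider the set of all functions $\chi\colon X\to\R/\Z$ such that
\[
\sum_x v_j(x)\chi(x)=t\psi(v_j)+\Z\qquad\text{for all }j\in J.
\]
This set is closed and $G$-invariant, and it contains $x\mapsto t\psi(e_x)+\Z$. By Lemma~\ref{lem:canon}, it contains a canonical $\chi$. Then $\sum_xw(x)\chi(x)=0$, because $w$ has sum zero on every orbit. But the displayed equations show that this sum is $t\psi(w)+\Z$, a contradiction.
\end{proof}

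Call a finite non-empty set $T$ of indices \emph{balanced} if $\sum_{j\in T}c_jv_j=0$ for some positive numbers $c_j$. Canonical functionals alone cannot certify the absence of balanced sets. Over $(\Q;<)$, consider the vectors $v_{(a,a')}=e_{a'}-e_a$ for $a<a'$. Every canonical functional vanishes on them. Yet no set is balanced, as one sees by looking at its largest atom. The following definition generalizes this argument.

\begin{defn}\label{def:removable}
Let $J$ be an orbit-finite set of indices. An invariant set $M\subseteq J$ is \emph{removable from $J$} if it has an invariant linear order $\prec$ with the following property. For every $i\in M$ there is a $G_i$-invariant functional $\varphi_i$ such that
\[
\varphi_i(v_i)>0,\qquad\text{and}\qquad
\varphi_i(v_j)\geq0\quad\text{for all }j\in J\setminus\{j'\in M\mid j'\succ i\}.
\]
\end{defn}

No balanced set $T\subseteq J$ meets a removable set $M$. Indeed, if $i$ were the greatest element of $T\cap M$, then $\varphi_i$ would be positive on $\sum_{j\in T}c_jv_j$.

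\begin{prop}[The canonical Farkas lemma]\label{prop:farkas}
Let $(v_i)_{i\in I}$ be a family in $\R[X]$. Let $F\subseteq X$ be a finite set of fixed points of $G$, and let $b\in\R^F$. Add a fixed index $*$ with $v_*:=-b$, and put $I^*:=I\cup\{*\}$. Then the following are equivalent.
\begin{enumerate}
\item $b\notin\cone(v_i\mid i\in I)$.
\item Some set containing $*$ is removable from $I^*$, by an order whose least element is $*$.
\end{enumerate}
\end{prop}
\begin{proof}
The vector $b$ lies in the cone if and only if $*$ lies in a balanced set. So (2) implies (1).

Assume (1). For finite $T\subseteq I$, call a functional $f$ \emph{$T$-separating} if $f(v_*)>0$ and $f(v_j)\geq0$ for all $j\in T$. Such functionals exist by the classical Farkas lemma. Let $K$ be the compact space obtained by adding an isolated point $\bot$ to $[0,\infty]$. A functional $f$ induces the coloring
\[
\rho_f\colon I^*\times I^*\to K,\qquad
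\rho_f(i,j):=
\begin{cases}
|f(v_j)|\,/\,|f(v_i)|&\text{if }f(v_i)\neq0,\\
\bot&\text{otherwise.}
\end{cases}
\]
Let $\cZ_T$ be the closure of the set of colorings induced by $T$-separating functionals. The sets $\cZ_T$ are non-empty and compact, they decrease as $T$ grows, and $G$ permutes them. Their intersection is therefore non-empty, closed and invariant. By Lemma~\ref{lem:canon}, it contains a canonical function $\rho$.

Choose finite sets $T_1\subseteq T_2\subseteq\cdots$ with union $I$, and $T_n$-separating functionals $f_n$ such that $\rho_{f_n}$ converges pointwise to $\rho$. Call $i$ \emph{null} if $\rho(i,i)=\bot$. If $i$ is null, then $f_n(v_i)=0$ for all large $n$. Otherwise $f_n(v_i)>0$ for all large $n$. The index $*$ is not null.

Write $j\lesssim i$ if there is $c>0$ such that $f_n(v_j)\leq c\,f_n(v_i)$ for all large $n$. This relation is reflexive and transitive. If $i$ is null, then $j\lesssim i$ holds exactly when $j$ is null. If $i$ is not null, then it holds exactly when $\rho(i,j)<\infty$. Thus $\lesssim$ is invariant. It is also total, because null indices lie below all others, and $\rho(i,j)=\infty$ implies $i\lesssim j$. Break its ties by an invariant linear order on $I^*$, and call the resulting linear order $\prec$. Set
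\[
M:=\{i\in I^*\mid i\succeq *\}.
\]

Fix $i\in M$. Since $*\lesssim i$, the index $i$ is not null. On the span of the vectors $v_j$ with $j\preceq i$, the functionals $f_n/f_n(v_i)$ converge pointwise to a linear functional. Extend it to a functional $\psi$ on $\R[X]$. We have $\psi(v_i)=1$, and $\psi(v_j)=\rho(i,j)\geq0$ for all $j\preceq i$. As $\rho$ is canonical, the latter value depends only on the $G_i$-orbit of $j$.

By Theorem~\ref{thm:constants}, we may use Lemma~\ref{lem:extension} for the group $G_i$. Apply it to $\psi$ and to the family consisting of the $v_j$ with $j\in I$ and $j\preceq i$, together with the $e_x$ for $x\in F$. We obtain a $G_i$-invariant functional $\varphi_i$ which agrees with $\psi$ on these vectors, and hence also on $v_*\in\R^F$. This functional is as required in Definition~\ref{def:removable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
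Name the atoms occurring in $F$ as constants, so that $G$ fixes every point of $F$. There are finitely many pairs $(M,\prec)$ in which $M\subseteq I^*$ is invariant and $\prec$ is an invariant linear order on $M$ with least element $*$. They do not depend on $b$. For each pair, the condition in Definition~\ref{def:removable} needs to be checked for only one $i$ in each orbit of $M$. By Proposition~\ref{prop:farkas}, it suffices to show that the vectors $b\in\R^F$ for which $\varphi_i$ exists form a semilinear set.

Let $P$ be the set of $G_i$-invariant functionals which are non-negative on $v_j$ for all $j\in I\setminus\{j'\in M\mid j'\succ i\}$. It is a rational polyhedral cone, with one coordinate for each $G_i$-orbit of $X$ and one inequality for each $G_i$-orbit of these indices $j$. Let $\pi_1,\dots,\pi_m$ be rational vectors which generate $P$ as a cone.

If $i=*$, then we need $\varphi\in P$ with $\varphi(b)<0$. It exists if and only if $\pi_l(b)<0$ for some $l$.

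If $i\neq*$, then we need $\varphi\in P$ with $\varphi(v_i)>0$ and $\varphi(b)\leq0$. All numbers $\pi_l(v_i)$ are non-negative. If they all vanish, then $\varphi$ does not exist. Otherwise, $\varphi$ exists if and only if some $l$ satisfies
\[
\pi_l(b)<0,\qquad\text{or}\qquad\pi_l(b)=0\text{ and }\pi_l(v_i)>0.
\]
In the first case, add a large multiple of $\pi_l$ to a generator which is positive on $v_i$. In the second case, take $\pi_l$ itself. Conversely, if no $\pi_l(b)$ is negative, then $\varphi$ must be a combination of generators vanishing on $b$, and one of these must be positive on $v_i$.

All these conditions on $b$ are semilinear. If $\Delta$ is effective, then the pairs $(M,\prec)$ and the cones $P$ can be computed as explained in Section~\ref{sect:ramsey}, and so can their generators.
\end{proof}

\section{From programs to cones}\label{sect:programs}

An inequality becomes an equation when a slack variable is added. In our setting the slack may be non-zero in infinitely many rows, whereas Theorem~\ref{thm:cones} concerns finite combinations. We now remove this difficulty.

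\begin{proof}[Proof of Theorem~\ref{thm:columnfinite}]
For finitary $x$, the function $Ax$ is non-zero in only finitely many rows. Hence there is no solution if $b$ is positive on an infinite orbit, and we assume that this is not the case.

Let $O$ be an infinite orbit on which $b$ has the value $-\beta<0$. Order $O$ by an invariant linear order, and add a least element as source and a greatest element as sink. Introduce unknowns for a finitary non-negative flow of value $\beta$ along the increasing pairs. Since there are no directed cycles, at most $\beta$ enters any $r\in O$. On the other hand, a single path can carry $\beta$ through all points of any finite subset of $O$. We may therefore replace the rows in $O$ by
\[
(Ax)(r)+(\text{the flow entering }r)\geq0\qquad(r\in O).
\]

After doing this for all such orbits, the right-hand side has finitely many non-zero entries, and every unknown still occurs in finitely many constraints. The slack is now finitary. Add slack variables, write $x$ as a difference of non-negative vectors, and add the equation $o\cdot x=\lambda$. Then $\lambda$ is the value of a solution if and only if the right-hand side lies in the cone generated by the columns of the new system. As $\lambda$ varies, the right-hand side runs along a rational line in a fixed space $\R^F$. Apply Theorem~\ref{thm:cones}.
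\end{proof}

Over $(\Q;<)$ we can also treat infinite columns and definable solutions.

\begin{prop}\label{prop:reduction}
Consider a program over $(\Q;<)$ with $n,k$ as in Theorem~\ref{thm:main}, and fix one of the two kinds of solutions. In time $n^{O(k)}$, one can compute a family $(v_i)_{i\in I}$ in a space $\R[X]$, a $G$-fixed rational vector $\hat b$ and a fixed point $\bullet\in X$ with the following properties. The sets $I$ and $X$ have dimension $O(k)$, and $\lambda$ is the value of a solution if and only if $\hat b+\lambda e_\bullet\in\cone(v)$.
\end{prop}
\begin{proof}
Let $Y$ be $B$ or $C$. A \emph{cell} of $Y$ is a $G_s$-orbit in $Y$, where $s$ is a tuple of at most $2k$ \emph{parameters}. We name the cell $G_sy$ by $s$ together with the $G$-orbit of $(s,y)$. The names form an orbit-finite set of dimension at most $2k$. For every finite set $S$ of atoms, the following hold.
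\begin{itemize}
\item[(a)] Every $G_S$-orbit in $Y$ is a cell with parameters in $S$. Indeed, it suffices to keep, for each entry of a tuple, the nearest elements of $S$ weakly below and weakly above it.
\item[(b)] If a cell with parameters $s$ in $S$ is not a $G_S$-orbit, then for some $a\in S$ it is not a $G_{s,a}$-orbit. Indeed, two of its tuples compare differently with some element of $S$.
\end{itemize}

We first reduce definable solutions to finitary ones. Call a cell of $C$ admissible if its indicator function is admissible. If $x$ is admissible and $G_S$-invariant, then every $G_S$-orbit on which $x$ is non-zero is admissible. By (a), the admissible definable functions are thus exactly the finite linear combinations of indicator functions of admissible cells. Take the names of these cells as new columns. The column of a cell $Z$ has entries $\sum_{c\in Z}A(r,c)$ and objective coefficient $\sum_{c\in Z}o(c)$. These data are canonical, and computable by Section~\ref{sect:ramsey}. The finitary solutions of the new program have the same values as the definable solutions of the old one.

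It remains to treat finitary solutions, where the columns may now have dimension $2k$. Let $D$ be the set of names of cells of $B$. Let $\theta\colon\R[D]\to\R^B$ be the linear map sending a name to the indicator function of its cell. By (a), every definable function on $B$ has a preimage under $\theta$, and a non-negative function has a non-negative preimage.

For each column $c$, choose a rational preimage $u_c$ of $A(\cdot,c)$ whose parameters are entries of $c$. This vector is fixed by $G_c$. We can therefore make the choice for one $c$ in each orbit and transport it by $G$, which gives a family. Likewise, choose a rational preimage $\hat b$ of $b$ without parameters.

We claim that the kernel of $\theta$ is spanned by the following vectors, which can be chosen to form a family in the same way:
\begin{itemize}
\item $e_d-e_{d'}$, whenever $d$ and $d'$ name the same cell;
\item $e_d-\sum_l e_{d_l}$, for each name $d$ with parameters $s$ and each atom $a$, where the $d_l$ name the $G_{s,a}$-orbits inside that cell and have parameters among $s,a$.
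\end{itemize}
These vectors lie in the kernel. Conversely, let $\theta(u)=0$, and let $S$ contain all parameters in $u$. Using (b), we can repeatedly split cells occurring in $u$ until all of them are $G_S$-orbits. This terminates, because each piece contains fewer $G_S$-orbits than the cell it came from. Using vectors of the first kind, we can then give each $G_S$-orbit a single name. The remaining coefficients are the values of $\theta(u)$, so they vanish. This proves the claim.

Put $X:=D\cup\{\bullet\}$, and take the generators
\[
\pm\bigl(u_c+o(c)e_\bullet\bigr),\qquad -e_d\quad(d\in D),\qquad\pm w,
\]
where $w$ runs through the spanning vectors of the kernel. Their cone contains $\hat b+\lambda e_\bullet$ if and only if there are a finitary $x$ and a non-negative $y\in\R[D]$ with $o\cdot x=\lambda$ and $Ax-b=\theta(y)$. Since $Ax-b$ is definable, such a $y$ exists exactly when $Ax\geq b$.

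The construction inspects only orbits of tuples of length $O(k)$ over the constants of the input. There are $n^{O(k)}$ of these, which gives the time bound.
\end{proof}

Together with Theorem~\ref{thm:cones}, this proves Theorem~\ref{thm:main} apart from the running time.

\section{An algorithm for the order of the rationals}\label{sect:algorithm}

The proof of Theorem~\ref{thm:cones} tries all invariant orders. Over $(\Q;<)$ these orders have a simple form, and the search can be replaced by a recursion on the dimension.

In this section we display the constants. Thus $G=\Aut(\Q;<)$, the input is $G_{S_0}$-invariant, and $S$ denotes a finite superset of $S_0$. An \emph{$S$-interval} is a $G_S$-orbit in $\Q\setminus S$. We say \emph{removable over $S$} when Definition~\ref{def:removable} is used with the group $G_S$. The next lemma is a variant of the well-known fact that invariant orders on increasing tuples are lexicographic.

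\begin{lem}\label{lem:sweep}
Let $\prec$ be a $G_S$-invariant linear order without greatest element on a non-empty orbit-finite set $M$. Then there are a non-empty $G_S$-invariant final segment $M'$ of $M$, an $S$-interval $\Lambda$, and a $G_S$-equivariant map $\tau\colon M'\to\Lambda$ such that $\tau(j)$ is always an entry of $j$, and $\tau$ is weakly increasing or weakly decreasing.
\end{lem}
\begin{proof}
Let $M'$ be the union of the cofinal $G_S$-orbits. It is non-empty because there are finitely many orbits. An orbit which is not cofinal has an upper bound in each cofinal orbit, so by invariance it lies below all of $M'$. Hence $M'$ is a final segment.

Fix a cofinal orbit $O$. Identify each of its elements with the increasing list $(x_1,\dots,x_r)$ of its distinct entries outside $S$. Then $O$ is an open convex subset of $\Q^r$, and $r\geq1$ since $M$ has no greatest element. Call $x,y\in O$ \emph{close} if $x_p<y_q$ and $y_p<x_q$ whenever $p<q$. The orbit of a close pair is determined by the signs of the coordinates of $y-x$.

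Call $u\in\Q^r$ \emph{positive} if $x\prec x+\varepsilon u$ for $x\in O$ and small rational $\varepsilon>0$. This depends only on the signs of the coordinates of $u$. For $u\neq0$, exactly one of $u$ and $-u$ is positive, and sums of positive vectors are positive. So we have a linear ordering of the group $\Q^r$.

Let $u_q$ be the positive one among the $q$-th unit vector and its negative, and let $u_p$ be the greatest of $u_1,\dots,u_r$. For $q\neq p$, the vector $u_p-u_q$ is positive. Consequently $u_p-tu_q$ is positive for every rational $t$. Taking sums of positive multiples, we see that every vector whose $p$-th coordinate has the same sign as that of $u_p$ is positive.

Assume that $u_p$ is the $p$-th unit vector; the other case is symmetric and gives a decreasing map. If $x,y\in O$ and $x_p<y_p$, then we subdivide the segment from $x$ to $y$ into steps between close points, and conclude that $x\prec y$. Let $\Lambda$ be the $S$-interval in which $x_p$ ranges, and put
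\[
\tau(j):=\sup\{x_p\mid x\in O,\ x\preceq j\}\qquad(j\in M').
\]
The set on the right is non-empty because the orbit of $j$ is cofinal. It has an upper bound in $\Lambda$ because $O$ is cofinal. It is also $G_{S,j}$-invariant, so its supremum is an entry of $j$ lying in $\Lambda$. By its definition, $\tau$ is equivariant and weakly increasing.
\end{proof}

Fix a family indexed by $I^*$ as in Proposition~\ref{prop:farkas}, with rational $b$. We define a procedure $\Prune(S,J,N)$ for $G_S$-invariant sets $N\subseteq J\subseteq I^*$. It starts with $R:=\emptyset$, repeats the following two steps until neither enlarges $R$, and returns $R$.

\smallskip\noindent\textbf{Step 1.}
For each $G_S$-fixed $i\in N\setminus R$, test whether some $G_S$-invariant functional is positive on $v_i$ and non-negative on all $v_j$ with $j\in J\setminus R$. This is a finite linear program. If there is such a functional, add $i$ to $R$.

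\smallskip\noindent\textbf{Step 2.}
Do the following for each $S$-interval $\Lambda$, once with its usual order and once with the reverse order. For $a\in\Lambda$, let $H_a$ initially consist of the elements of $N\setminus R$ which have $a$ as an entry. Write $H_{>a}$ for the union of the sets $H_{a'}$ with $a'\in\Lambda$ and $a'>a$. Replace all sets $H_a$ simultaneously by
\begin{equation}\label{eq:update}
(H_a\cap H_{>a})\ \cup\ \Prune\bigl(S\cup\{a\},\ J\setminus(R\cup H_{>a}),\ H_a\setminus H_{>a}\bigr),
\end{equation}
and repeat this until they no longer change. Then add their union to $R$.

\smallskip
The call in~\eqref{eq:update} is made for a single $a$, and its result is transported by $G_S$ to the other points of $\Lambda$. A call with empty third argument returns at once. In a recursive call, the greatest number of entries outside $S$ among the tuples of $N$ decreases. The depth of the recursion is therefore at most one more than the dimension of $I$.

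\begin{lem}\label{lem:prune}
The set $R\subseteq N$ returned by $\Prune(S,J,N)$ is $G_S$-invariant and satisfies the following.
\begin{enumerate}
\item No balanced subset of $J$ meets $R$.
\item Every subset of $N$ which is removable from $J$ over $S$ is contained in $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Invariance is clear. We prove (1) and (2) by induction on the depth of the recursion.

For (1), let $T\subseteq J$ be balanced and disjoint from the current set $R$. Step~1 cannot add an element of $T$. Suppose that Step~2 does, and consider the final sets $H_a$. As $T$ has finitely many entries, there is a greatest $a$ with $T\cap H_a\neq\emptyset$. Then $T$ is contained in $J\setminus(R\cup H_{>a})$ and meets $H_a\setminus H_{>a}$. Since~\eqref{eq:update} no longer changes $H_a$, the set $H_a\setminus H_{>a}$ is the result of the recursive call. This contradicts (1) for that call.

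For (2), we use an immediate consequence of Definition~\ref{def:removable}: if $M$ is removable from $J$ and $Q$ is invariant, then $M\setminus Q$ is removable from $J\setminus Q$. So if (2) fails for the final set $R$, then some non-empty $M\subseteq N\setminus R$ is removable from $J\setminus R$.

If $M$ has a greatest element $i$, then $G_S$ fixes $i$, and Step~1 adds it to $R$. This is a contradiction. Otherwise, take $M'$, $\Lambda$ and $\tau$ from Lemma~\ref{lem:sweep}, and orient $\Lambda$ so that $\tau$ is weakly increasing. Put $M_a:=\tau^{-1}(a)$. We claim that $M_a\subseteq H_a$ for all $a$ throughout the corresponding run of Step~2.

This holds initially. Assume that it holds before an application of~\eqref{eq:update}. All elements of $M$ above a given $i\in M_a$ lie in $M_a$ or in some $M_{a'}$ with $a'>a$, and hence in $M_a\cup H_{>a}$. The same order and the same functionals thus show that $M_a\setminus H_{>a}$ is removable from $J\setminus(R\cup H_{>a})$ over $S\cup\{a\}$. By (2) for the recursive call, this set is retained. The rest of $M_a$ is retained by the first term of~\eqref{eq:update}. This proves the claim, so Step~2 adds $M'$ to $R$, again a contradiction.
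\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:reduction}, and consider a rational target $\hat b+\lambda e_\bullet$. By Proposition~\ref{prop:farkas} and Lemma~\ref{lem:prune}, it lies outside the cone if and only if $*\in\Prune(S_0,I^*,I^*)$.

The recursion has depth $O(k)$, so every set $S$ which occurs has $O(k)$ elements besides those of $S_0$. All sets handled by a call consist of $n^{O(k)}$ orbits. The set $R$ only grows, and within a run of Step~2 the sets $H_a$ only shrink. Each call therefore makes $n^{O(k)}$ recursive calls and solves $n^{O(k)}$ finite linear programs. If $\lambda$ has $n^{O(k)}$ bits, then these programs have size $n^{O(k)}$, and the total time is $n^{O(k^2)}$.

By adding $-e_\bullet$, $e_\bullet$, or both to the generators, we can test in the same way for a solution of value at least $\lambda$, a solution of value at most $\lambda$, or any solution.

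By the proof of Theorem~\ref{thm:cones}, a finite endpoint of the interval is the unique root of an equation $\pi_l(\hat b+\lambda e_\bullet)=0$. By Cramer's rule, the generators $\pi_l$ can be chosen with $n^{O(k)}$ bits each. Hence a finite endpoint is a rational number with $n^{O(k)}$ bits. One test beyond this bound detects an infinite endpoint. Binary search followed by rounding with continued fractions finds a finite endpoint in $n^{O(k)}$ tests. A last test decides whether it is attained.
\end{proof}

\section{Petri nets with data}\label{sect:petri}

Fix a net and markings $m,m'$. The \emph{inputs} and \emph{outputs} of a transition $i$ are the places where $p_i$ and $q_i$, respectively, are non-zero. For $J\subseteq I$, define three subsets of $J$.
\begin{itemize}
\item $\Fw(J)$ is the least set which contains every $j\in J$ each of whose inputs is marked in $m$ or is an output of a member of the set.
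\item $\Bw(J)$ is defined in the same way from $m'$, with inputs and outputs exchanged.
\item $\Sol(J)$ consists of those $i$ for which there is a finitary $x\colon J\to\R_{\geq0}$ with $x(i)>0$ and $\sum_jx(j)(q_j-p_j)=m'-m$.
\end{itemize}
A finite sequence of steps involves finitely many transitions and places, so we may use the following theorem on finite nets.

\begin{thm}[Fraca and Haddad~\cite{FH}]\label{thm:FH}
The marking $m'$ is continuously reachable from $m$ if and only if there is a finite set $T$ of transitions such that $\Fw(T)=\Bw(T)=T$ and $m'-m$ is a combination of the vectors $q_j-p_j$, $j\in T$, with all coefficients positive.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:petri}]
We may assume that $m\neq m'$. Name the atoms occurring in the two markings as constants, and put
\[
\Phi(J):=\Fw(J)\cap\Bw(J)\cap\Sol(J).
\]
The operator $\Phi$ is monotone and commutes with $G$. Moreover, every element of $\Phi(J)$ lies in $\Phi(T)$ for some finite $T\subseteq J$. Solutions of the equation defining $\Sol$ can be averaged. So by Theorem~\ref{thm:FH}, the marking $m'$ is reachable if and only if $\Phi(T)=T$ for some finite non-empty $T$.

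We claim that $m'$ is not reachable if and only if there is an invariant linear order $\prec$ on $I$ such that
\begin{equation}\label{eq:rank}
i\notin\Phi(\{j\in I\mid j\preceq i\})\qquad\text{for all }i\in I.
\end{equation}
Given such an order, the greatest element of a finite non-empty set $T$ does not belong to $\Phi(T)$, so $m'$ is not reachable.

Conversely, suppose that $m'$ is not reachable. Let $\cZ\subseteq\{0,1\}^{I\times I}$ consist of the linear orders in which $\max T\notin\Phi(T)$ for every finite non-empty $T$. This set is closed and invariant. Any finite non-empty set $U$ can be ordered so that the condition holds for all $T\subseteq U$: put an element of $U\setminus\Phi(U)$ on top, and continue with the remaining elements. By compactness, $\cZ$ is non-empty. Lemma~\ref{lem:canon} provides an invariant member of $\cZ$. It satisfies~\eqref{eq:rank}, because membership in $\Phi(J)$ has a finite witness.

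It remains to test~\eqref{eq:rank} for each of the finitely many invariant orders and for one $i$ in each orbit. Put $J:=\{j\mid j\preceq i\}$. The sets $\Fw(J)$ and $\Bw(J)$ are limits of increasing sequences of $G_i$-invariant sets, each computable from its predecessor. These sequences stabilize because $G_i$ has finitely many orbits on $I$.

To decide whether $i\in\Sol(J)$, add a new coordinate $\bullet$, and add $e_\bullet$ to the single vector $q_i-p_i$. With the atoms of $i$ named as constants, the vectors indexed by $J$ form a family. Theorem~\ref{thm:cones} tells us whether its cone contains $m'-m+te_\bullet$ for some $t>0$.
\end{proof}

\section{Infinite columns over other structures}\label{sect:limits}

Proposition~\ref{prop:reduction} uses the fact that an orbit over a finite set is determined by boundedly many of its elements. When this fails, a single orbit of rows can quantify over all finite graphs.

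For finite graphs $H$ and $W$, let $t(H,W)$ be the probability that a uniformly random map from the vertices of $H$ to those of $W$ is a homomorphism. Hatami and Norine~\cite{HN} proved that the following problem is undecidable: given graphs $H_1,\dots,H_s$ and integers $a_1,\dots,a_s$, is $\sum_la_l\,t(H_l,W)\geq0$ for all finite graphs $W$?

\begin{prop}\label{prop:undecidable}
Over the ordered random $3$-uniform hypergraph, it is undecidable whether the supremum of the values of the finitary solutions of a program is non-negative.
\end{prop}
\begin{proof}
Adding isolated vertices, we may assume that all $H_l$ have vertex set $\{1,\dots,k\}$. For an atom $r$ and a $k$-tuple $c$ of distinct atoms, let $h(r,c)$ be the sum of those $a_l$ for which $\{r,c_u,c_v\}$ is a hyperedge for every edge $\{u,v\}$ of $H_l$. Consider the program which maximizes an unknown $\lambda$ subject to
\[
x(c)\geq0\quad\text{for all }c,\qquad\sum_cx(c)=1,\qquad\sum_ch(r,c)x(c)\geq\lambda\quad\text{for all }r.
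\]
We show that its supremum is $\mu:=\inf_W\sum_la_l\,t(H_l,W)$.

Take a finitary solution and a graph $W$. Map the atoms used by $x$ independently and uniformly to the vertices of $W$, and pull back the edges. By the extension property, some atom $r$ forms a hyperedge with exactly these edges among the pairs of used atoms. For every $c$ with $x(c)>0$, the expected value of $h(r,c)$ is $\sum_la_l\,t(H_l,W)$. Hence $\lambda\leq\mu$.

Conversely, let $x$ be uniform on the $k$-tuples of distinct elements of a set of $N$ atoms. Each atom $r$ induces a graph $W$ on this set. The sum $\sum_ch(r,c)x(c)$ differs from $\sum_la_l\,t(H_l,W)$ by $O(1/N)$, uniformly in $r$, since a random $k$-tuple has a repeated entry with probability $O(1/N)$. Thus values arbitrarily close to $\mu$ occur.
\end{proof}

Over the random graph with edge relation $E$, the same argument applies to random sets of vertices in place of random graphs. With
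\[
h(r,c):=E(r,c_1)E(r,c_2)E(r,c_3)-E(r,c_1),
\]
it yields a program whose supremum is $\min_{0\leq t\leq1}(t^3-t)=-2/(3\sqrt3)$. So infinite columns produce irrational optima already there. We do not know whether feasibility of arbitrary programs over the random graph is decidable.

\end{document}
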